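\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Segre class computation via Hilbert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For closed subschemes $X\subset Y$ of a smooth projective toric variety, Harris and Helmer gave a recursion which recovers the Segre class $s(X,Y)$ from projective degrees. We show that the whole recursion is the leading term of one identity between Hilbert polynomials, obtained by filtering $\cO_Y$ by powers of the ideal of $X$. The proof uses no property of Segre classes beyond their definition, and it treats all pure-dimensional schemes $Y$ at once. We also show that on every smooth projective toric variety each projective degree counts the solutions of one affine polynomial system.
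\end{abstract}

\maketitle

\section{Introduction}
When a system of polynomial equations on $Y$ vanishes along a subscheme $X$, it typically has fewer solutions outside $X$ than B\'ezout's theorem predicts. The Segre class $s(X,Y)$ accounts for the missing ones. Read in reverse, this is a way to compute the Segre class: one counts the solutions that remain. These counts are the \emph{projective degrees}.

This approach was developed for $Y=\PP^n$ in \cite{Alu03,EJP13,Hel16}, for toric $Y$ in \cite{MQ13,Hel17}, and for subvarieties $Y\subset\PP^n$ in \cite{Har17}. Harris and Helmer \cite{HH20} treated any irreducible subscheme $Y$ of a product of projective spaces, or of a smooth projective toric variety $T$. Their main theorem \cite[Theorems 3.6 and 3.13]{HH20} is a recursive formula for the class $s(X,Y)\in A^*(T)$. The purpose of this note is to give a simpler proof of it.

The proof in \cite{HH20}, following \cite{Har17}, has three steps. It starts from Fulton's degree formula \cite[Proposition 4.4]{Ful98}. It applies that formula to general linear sections, which requires knowing that Segre classes commute with such sections \cite[\S3]{Har17}. It then passes from varieties to schemes by \cite[Lemma 4.2]{Ful98}. The proofs in \cite{EJP13,MQ13}, for $Y=T$, use the residual intersection formula instead. The shortest earlier route we know is the one behind Fulton's formula and \cite[Proposition 3.1]{Alu03}: express $s(X,Y)$ by powers of the exceptional divisor of the blowup, substitute the class of that divisor, and push forward. For a scheme $Y$, the first of these steps needs \cite[Lemma 4.2 and Corollary 4.2.2]{Ful98} and a separate treatment of components lying in $X$, or else the blowup formula of Cid-Ruiz \cite[\S3]{CR25}. Both rest on a comparison of cycles on an auxiliary blowup of $Y\times\mathbb{A}^1$.

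We replace all of these steps by the exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow \cI^t\longrightarrow \cO_Y\longrightarrow \cO_Y/\cI^t\longrightarrow 0,
\end{equation}
where $\cI$ is the ideal sheaf of $X$. After twisting, the left term gives the Hilbert polynomial of the blowup, which is the space defining the projective degrees. The right term gives that of the completed normal cone, which is the space defining the Segre class. Their leading coefficients therefore add up to the degree of $Y$, and this is the theorem. The proof involves no exceptional divisor, no comparison of cycles between these spaces, no slicing of Segre classes and no reduction to varieties. In exchange it uses Serre's theorem on $\Proj$. It is also purely numerical: it gives the identity in $A^*(T)$, which is what the theorem asserts, whereas the blowup route gives one in $A_*(Y)$.

Extracting intersection numbers from \eqref{eq:ses} is an old idea. Ramanujam \cite{Ram73} used it for multiplicities, and Mumford \cite[\S2]{Mum77} for the degree lost under a linear projection. Achilles and Manaresi \cite{AM97} related Hilbert functions of associated graded rings to the St\"uckrad--Vogel cycle, which van Gastel \cite{vG91} had related to Segre classes; see also \cite{AMP19,CPU24}. Our contribution is to read the right term of \eqref{eq:ses} directly on the completed normal cone, and to let the twist vary so that all equations of the recursion appear together.

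\subsection{Examples} In the following two examples the entire argument is a count of monomials. We write $h$ for the hyperplane class, $s_i$ for the degree of the $i$-dimensional part of $s(X,Y)$, and $g_i$ for the projective degrees.

\begin{example}[A line in space]
Let $X=\VV(x_0,x_1)$ in $Y=\PP^3$, and fix an integer $u\geq0$. Among the monomials of degree $t(1+u)$, exactly $(j+1)(t(1+u)-j+1)$ vanish to order $j$ along $X$. Count those with $j\geq t$ and those with $j<t$ separately. The coefficients of $t^3/6$ give
\[
(1+u)^3=\bigl(u^3+3u^2\bigr)+\bigl(3(1+u)-2\bigr).
\]
The proof of Theorem \ref{thm:main} identifies the first bracket with $\sum_i\binom3i g_iu^i$ and the second with $\sum_i\binom3i s_i(1+u)^i$. Thus $(g_0,g_1,g_2,g_3)=(0,0,1,1)$ and $s(X,Y)=h^2-2h^3$.
\end{example}

\begin{example}[A line in a double line]
Let $X=\VV(x_0)$ and $Y=\VV(x_0^2)$ in $\PP^2$. Here $\cI^2=0$, so the blowup is empty and its exceptional divisor cannot detect the Segre class. The count works as before. For $t\geq2$, all $2t(1+u)+1$ nonzero monomials of degree $t(1+u)$ on $Y$ have $j<t$. Hence $s_0+s_1(1+u)=2(1+u)$, and $s(X,Y)=2h$.
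\end{example}

Section \ref{sec:background} collects the definitions and two standard facts about Hilbert polynomials. The recursion is proved in Section \ref{sec:main}. Section \ref{sec:count}, which is independent of Section \ref{sec:main}, proves the companion result \cite[Theorem 3.5]{HH20} expressing projective degrees as dimensions of explicit algebras, and extends it from products of projective spaces to every $T$.

\section{Background}\label{sec:background}
We first set up the objects appearing in the theorem.

\subsection{Notations and conventions}\label{subsec:notation}
As in \cite{HH20}, the field $k$ is algebraically closed of characteristic zero. A choice is \emph{general} if it lies in a suitable dense open subset of the space of all choices. The empty scheme counts as pure of every dimension.

\subsubsection{Chow classes}
Line bundles are written additively, and one symbol denotes a line bundle, its first Chern class, and their pullbacks. We write $\{c\}_i$ for the $i$-dimensional part of a class $c$, and $\int c$ for the degree of $\{c\}_0$. If $\phi$ is a polynomial in line bundles on a projective scheme $Z$, then $\int_Z\phi$ means $\int\phi\frown[Z]$. Pushforwards along inclusions are suppressed.

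We use the formal properties of first Chern classes, including the projection formula \cite[Proposition 2.5]{Ful98}. We also use that if $Z$ has pure dimension $N$, an effective Cartier divisor $D\subset Z$ has pure dimension $N-1$ and satisfies
\begin{equation}\label{eq:divisor}
[D]=c_1(\cO(D))\frown[Z];
\end{equation}
see \cite[Proposition 2.6]{Ful98}.

\subsubsection{The ambient toric variety}
Let $T$ be a smooth projective toric variety with Cox ring $R=\bigoplus_{\gamma\in A^1(T)}R_\gamma$, where $R_\gamma=H^0(T,\cO(\gamma))$. Nef line bundles on $T$ are globally generated, and those in the interior of the nef cone are ample \cite[Theorems 6.3.12 and 6.3.22]{CLS11}. Fix a $\ZZ$-basis $b_1,\dots,b_m$ of $A^1(T)$ consisting of nef classes. (To obtain one, extend a primitive ample class to a basis and add a large multiple of it to the other members.)

For $a\in\ZZ_{\geq0}^m$ put $|a|=\sum a_j$ and $b^a=\prod b_j^{a_j}$. For $c\in A^*(T)$ put
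\begin{equation}\label{eq:coordinates}
c_a=\int b^a\cdot c .
\end{equation}
These integers determine $c$, because $A^*(T)$ is generated by divisors and satisfies Poincar\'e duality \cite[\S\S12.4--12.5]{CLS11}. When $T=\PP^{n_1}\times\cdots\times\PP^{n_m}$ we take the $b_j$ to be the hyperplane classes $h_j$, and then $c_a$ is the coefficient of $h^{n-a}$ in $c$.

\begin{convention}\label{conv}
Throughout the paper:
\begin{enumerate}
\item $Y\subset T$ is a closed subscheme of pure dimension $N$, defined by a homogeneous ideal $I_Y\subset R$; it need not be reduced or irreducible;
\item $X\subset Y$ is the closed subscheme cut out by $f_0,\dots,f_r\in R_\alpha$, and $\cI\subset\cO_Y$ is its ideal sheaf. Thus the $f_i$ generate $\cI(\alpha)$.
\end{enumerate}
\end{convention}

\subsection{Segre classes}
The projective completion of the normal cone $C_XY$ is
\[
Q=\PP(C_XY\oplus1)=\Proj\Bigl(\bigl(\textstyle\bigoplus_{j\geq0}\cI^j/\cI^{j+1}\bigr)[z]\Bigr),\qquad \deg z=1.
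\]
The degree $t$ part of this algebra is $\bigoplus_{j\leq t}\cI^j/\cI^{j+1}$. The scheme $Q$ has pure dimension $N$ \cite[B.6.6]{Ful98}. Let $q:Q\to Y$ be the projection and let $\xi=\cO_Q(1)$.

\begin{definition}[{\cite[\S\S4.1--4.2]{Ful98}}]
The \emph{Segre class} of $X$ in $Y$ is $s(X,Y)=\sum_{j\geq0}q_*(\xi^j\frown[Q])$. We write $s$ for its image in $A^*(T)$.
\end{definition}

The $j$-th summand is $\{s\}_{N-j}$. So for $|a|+d=N$ the projection formula gives
\begin{equation}\label{eq:Q}
\int_Q b^a(\alpha+\xi)^d=\sum_j\binom dj\int b^a\alpha^{d-j}\{s\}_{N-j}=\int(1+\alpha)^d\,b^a\cdot s .
\end{equation}

\subsection{Projective degrees of $X$ in $Y$}
Let $\pi:\Gamma=\Proj\bigoplus_{t\geq0}\cI^t\to Y$ be the blowup along $X$, and write $\xi$ also for $\cO_\Gamma(1)$. The scheme $\Gamma$ has pure dimension $N$, since it contains $Y\setminus X$ as a dense open subscheme. The $f_i$ induce sections which generate the line bundle $K=\alpha+\xi$ on $\Gamma$. They define the morphism $\Gamma\to\PP^r$ extending the rational map $(f_0:\cdots:f_r)$, and $K$ is the pullback of the hyperplane class.

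\begin{definition}[{\cite[\S2.3]{HH20}}]
In $A^*(T)$ set
\[
G=\sum_{d=0}^N\pi_*(K^d\frown[\Gamma]),\qquad \Lambda=\sum_{d=0}^N\alpha^d[Y]-G .
\]
The \emph{projective degrees} of $X$ in $Y$ are the integers $g_a=\int b^a\cdot G$.
\end{definition}

For $|a|+d=N$ this says that
\begin{equation}\label{eq:Gamma}
g_a=\int_\Gamma b^a(\alpha+\xi)^d,\qquad \Lambda_a=\int_Y b^a\alpha^d-g_a .
\end{equation}

\subsection{Hilbert polynomials}
The first fact we need is the classical one that a Hilbert polynomial computes a degree. We recall its proof.

\begin{lemma}\label{lem:hilbert}
Let $Z$ be a projective scheme of pure dimension $N$, and let $\lambda,\mu$ be line bundles on $Z$ with $\lambda$ globally generated. Then $\chi(Z,t\lambda+\mu)$ is a polynomial in $t$ of degree at most $N$, and its coefficient of $t^N/N!$ is $\int_Z\lambda^N$.
\end{lemma}
\begin{proof}
If $N=0$, both quantities are the length of $Z$. Otherwise choose a section of $\lambda$ vanishing at no associated point of $Z$. Its zero scheme $D$ is an effective Cartier divisor, so
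\[
\chi(Z,t\lambda+\mu)-\chi(Z,(t-1)\lambda+\mu)=\chi(D,t\lambda+\mu).
\]
Since $\int_D\lambda^{N-1}=\int_Z\lambda^N$ by \eqref{eq:divisor}, we conclude by induction.
\end{proof}

The second fact is Serre's theorem \cite[III, 2.2.1 and 2.3.1]{EGA}. Let $\cS$ be a graded quasi-coherent algebra generated over $\cO_Y$ by a coherent sheaf $\cS_1$, and let $p:Z=\Proj\cS\to Y$. Then there is a $t_0$ such that $p_*\cO_Z(t)=\cS_t$ and $R^ip_*\cO_Z(t)=0$ for all $t\geq t_0$ and $i>0$. Consequently
\begin{equation}\label{eq:serre}
\chi(Y,\cS_t\otimes\mu)=\chi(Z,\cO_Z(t)\otimes p^*\mu)
\end{equation}
for all $t\geq t_0$ and all line bundles $\mu$ on $Y$. Note that $t_0$ does not depend on $\mu$.

\section{Computing Segre classes}\label{sec:main}
We now prove the main theorem, in the setting of Convention \ref{conv}. Products of projective spaces and other toric varieties are handled by the same argument.

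\subsection{The recursive formula}

\begin{theorem}[Harris--Helmer]\label{thm:main}
For every $a\in\ZZ_{\geq 0}^m$ with $|a|\leq N$,
\begin{equation}\label{eq:recursion}
s_a=\Lambda_a-\int(1+\alpha)^{N-|a|}\,b^a\cdot\sum_{i>|a|}\{s\}_i .
\end{equation}
\end{theorem}
\begin{proof}
Let $\gamma=\alpha+u_1b_1+\cdots+u_mb_m$, where the integers $u_j$ are large enough that both $\gamma$ and $\gamma-\alpha$ are nonnegative combinations of the $b_j$. Then $\cO_Y(\gamma)$ and $\cI(\gamma)$ are globally generated. Hence so is $\gamma+\xi$, on $\Gamma$ and on $Q$, since in both cases it is a quotient of the pullback of $\cI(\gamma)\oplus\cO_Y(\gamma)$.

The filtration $\cO_Y\supset\cI\supset\cdots\supset\cI^t$ gives
\[
\chi(Y,t\gamma)=\chi\bigl(Y,\cI^t(t\gamma)\bigr)+\chi\Bigl(Y,\bigoplus_{j\leq t-1}(\cI^j/\cI^{j+1})(t\gamma)\Bigr).
\]
On the right we have the degree $t$ part of the algebra defining $\Gamma$ and the degree $t-1$ part of the algebra defining $Q$. So by \eqref{eq:serre}, for $t\gg0$,
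\[
\chi(Y,t\gamma)=\chi\bigl(\Gamma,t(\gamma+\xi)\bigr)+\chi\bigl(Q,t(\gamma+\xi)-\xi\bigr).
\]
By Lemma \ref{lem:hilbert}, the coefficients of $t^N/N!$ give
\[
\int_Y\gamma^N=\int_\Gamma(\gamma+\xi)^N+\int_Q(\gamma+\xi)^N .
\]
This holds for all large $u_1,\dots,u_m$, so it is an identity of polynomials in $u$. Put $d=N-|a|$, take the coefficient of $u^a$, and cancel the multinomial coefficient common to the three terms:
\[
\int_Y b^a\alpha^d=\int_\Gamma b^a(\alpha+\xi)^d+\int_Q b^a(\alpha+\xi)^d .
\]
By \eqref{eq:Q} and \eqref{eq:Gamma}, this reads $\Lambda_a=\int(1+\alpha)^d\,b^a\cdot s$. In the last integral $\{s\}_{|a|}$ contributes $s_a$, and the parts of smaller dimension contribute nothing. This is \eqref{eq:recursion}.
\end{proof}

Since $s$ is supported on $X$, it follows that $\Lambda_a=0$ for $|a|>\dim X$, and that the recursion starts with $s_a=\Lambda_a$ for $|a|=\dim X$.

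\subsection{Recovering the class in $A^*(T)$}
In a product of projective spaces we have $\{s\}_i=\sum_{|\nu|=i}s_\nu h^{n-\nu}$, so \eqref{eq:recursion} is exactly \cite[Theorem 3.6]{HH20}. For general $T$ it is \cite[Theorem 3.13]{HH20}, with subscripts read as in \eqref{eq:coordinates}. The following equivalent form can be expanded in any basis of $A^*(T)$. For $Y=T$ it is the recursion of \cite{MQ13}.

\begin{corollary}\label{cor:classes}
For $0\leq e\leq N$ we have
\[
\{s\}_e=\{\Lambda\}_e-\sum_{i>e}\binom{N-e}{i-e}\alpha^{i-e}\{s\}_i\quad\text{in } A^*(T).
\]
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, the two sides have the same intersection number with every $b^a$ such that $|a|=e$. These numbers determine the class (\S\ref{subsec:notation}).
\end{proof}

\begin{remark}
In \cite[\S2.3]{HH20} the point class is written as a monomial $b^n$, and the coefficient of $b^{n-a}$ in a class is identified with the number \eqref{eq:coordinates}. Whenever this identification is valid, Theorem \ref{thm:main} is literally their toric statement. It is not valid for every $T$, and then \eqref{eq:coordinates} is the correct reading.

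For example, let $T$ be the blowup of $\PP^3$ at a point. Let $b_1$ be the class of a plane missing the point and $b_2$ that of the proper transform of a plane through it. Then $b_1^2=b_1b_2$, and $b^n=b_1b_2^2$ is the point class. Take $Y=T$, $\alpha=b_1$, and $X$ a plane of class $b_1$. We have $s=b_1-b_1^2+b_1^3$ and $\Lambda=b_1+b_1^2+b_1^3$. For $a=(1,0)$, formula \eqref{eq:recursion} says $-1=1-2$. Using the coefficients of $b^{n-a}=b_2^2$ instead would give $0=0-2$.
\end{remark}

\section{Computing projective degrees}\label{sec:count}
To apply Theorem \ref{thm:main} one needs the numbers $g_a$ in terms of equations. Let $P_0,P_1,\dots,P_N$ be general linear combinations of $f_0,\dots,f_r$. Let $L^a\subset T$ be defined by the ideal $I_{L^a}$ generated by $a_j$ general elements of $R_{b_j}$ for each $j$.

The next statement contains \cite[Propositions 3.3 and 3.11]{HH20}. For $a=0$ it gives the description of $G$ by preimages of linear spaces used there. The proof is the usual incidence argument, as in \cite{Kle74}.

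\begin{proposition}\label{prop:count}
Let $c=|a|+d\leq N$. The scheme
\[
W=\bigl(Y\cap L^a\cap\VV(P_1,\dots,P_d)\bigr)\setminus X
\]
has pure dimension $N-c$, and its closure has class $b^a\{G\}_{N-d}$. In particular, if $c=N$ then $W$ is finite of length $g_a$.
\end{proposition}
\begin{proof}
The $c$ equations induce sections of line bundles on $\Gamma$, namely $d$ sections of $K$ and $a_j$ sections of $b_j$. Each varies in a space of sections that generates its bundle. Let $V$ be the affine space of all coefficients, and let $\mathcal Z_i\subset\Gamma\times V$ be the zero scheme of the first $i$ sections. Then $\mathcal Z_i$ is a vector bundle over $\Gamma$, of corank one in $\mathcal Z_{i-1}$, and so it is an effective Cartier divisor there. The effective Cartier divisor $E=\pi^{-1}(X)$ of $\Gamma$ also pulls back to one on the vector bundle $\mathcal Z_c$.

By generic flatness \cite[IV, 6.9.1]{EGA}, all these divisors are flat over a dense open subset of $V$. A divisor that is flat over the base remains an effective Cartier divisor on each fiber. Over a general point of $V$ we thus obtain a chain
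\[
\Gamma=Z_0\supset Z_1\supset\cdots\supset Z_c\supset Z_c\cap E
\]
in which each term is an effective Cartier divisor in the preceding one. By \eqref{eq:divisor}, $Z_c$ has pure dimension $N-c$ and class $b^aK^d\frown[\Gamma]$. No component of $Z_c$ lies in $E$, and $\pi$ maps $Z_c\setminus E$ isomorphically onto $W$. Therefore $[\overline W]=\pi_*[Z_c]=b^a\{G\}_{N-d}$.
\end{proof}

For products of projective spaces the following theorem is \cite[Theorem 3.5]{HH20}; the use of an extra variable to remove $X$ follows \cite{Hel16}. For other toric varieties, such a formula was available under a combinatorial condition on the fan; see \cite[Theorem 3.1]{Hel17} and \cite[Remark 3.12]{HH20}. Dehomogenizing with sections of the nef basis makes that condition unnecessary.

\begin{theorem}\label{thm:algebra}
Let $|a|+d=N$ and let $\ell_j\in R_{b_j}$ be general. Then
\[
g_a=\dim_k\frac{R[w]}{I_Y+I_{L^a}+\langle P_1,\dots,P_d,\;1-wP_0,\;\ell_1-1,\dots,\ell_m-1\rangle}.
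\]
\end{theorem}
\begin{proof}
The product $\ell=\ell_1\cdots\ell_m$ has degree $b_1+\cdots+b_m$. This class is interior to the nef cone, hence ample. So $U=\{\ell\neq0\}\subset T$ is affine, with coordinate ring $(R_\ell)_0$. The $\ell_j$ are units of $R_\ell$ whose degrees form a basis of the grading group, so $R_\ell$ is the Laurent polynomial ring $(R_\ell)_0[\ell_1^{\pm1},\dots,\ell_m^{\pm1}]$. It follows that
\[
R/\langle\ell_1-1,\dots,\ell_m-1\rangle=R_\ell/\langle\ell_1-1,\dots,\ell_m-1\rangle\cong(R_\ell)_0 .
\]
This isomorphism sends a form $F$ of degree $\sum e_jb_j$ to $F/\prod\ell_j^{e_j}$, which is an equation for $\VV(F)$ on $U$.

Since $P_0$ vanishes on $X$, the algebra in the statement is therefore the coordinate ring of the open subscheme $W\cap\{P_0\ell\neq0\}$ of the finite scheme $W$. None of $P_0,\ell_1,\dots,\ell_m$ vanishes at a point of $W$. Indeed, adding any one of them as a further section in the proof of Proposition \ref{prop:count} cuts an effective Cartier divisor on the finite scheme $Z_N\cong W$, and such a divisor is empty. So the algebra is the coordinate ring of $W$, which has dimension $g_a$ over $k$.
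\end{proof}

\end{document}
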